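\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\def\F{{\mathbb F}}
\def\G{{\mathbb G}}
\def\Z{{\mathbb Z}}
\def\cG{{\mathcal G}}
\def\cH{{\mathcal H}}
\def\cL{{\mathcal L}}
\def\le{\leqslant}
\def\ge{\geqslant}
\def\Hyp{\mathrm{Hyp}}

\begin{document}

\title{On differences of small powers of a primitive root}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Odlyzko asked how large $N$ must be for the differences $g^x-g^y$, $1\le x,y\le N$, to cover every residue class modulo a prime $p$, where $g$ is a primitive root. The known results require $N\gg p^{3/4}$. We show that for every large prime $p$ and almost all primitive roots $g$ one may take $N=p^{7/10+\varepsilon}$. The result holds in any finite field, and for all equations $a_1g^x+a_2g^y=a_0$ at once. We expand a smoothed interval into Gauss sums and obtain cancellation between these Gauss sums, on average over $g$, from Katz's theory of hypergeometric sheaves.
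\end{abstract}

\maketitle

\section{Introduction}
Given a prime $p$, a primitive root $g$ mod $p$ and an integer $N$, we are interested in the solvability of the congruence
\begin{align}
\label{eq:odlyzko}
g^x-g^y\equiv h \pmod{p}, \qquad 1\le x,y\le N.
\end{align}
Odlyzko asked for which $N$ there is a solution for every $h$, see~\cite{RZ}. Counting pairs shows that $N\ge p^{1/2}$ is necessary, and it is conjectured that $N=p^{1/2+\varepsilon}$ is sufficient. Rudnick and Zaharescu~\cite{RZ} showed that one may take $N\ll p^{3/4}\log p$. The logarithm was removed by Garaev and Kueh~\cite{GKu} and by Konyagin~\cite{Kon}, who obtained
\begin{align}
\label{eq:threequarters}
N\le cp^{3/4}
\end{align}
for an absolute constant $c$.

Later work has concerned the value of $c$. It was reduced by Garc\'{\i}a~\cite{Gar} and by Cilleruelo~\cite{Cil}, and Cilleruelo and Zumalac\'{a}rregui~\cite{CZ} obtained $c=\sqrt{2}$ in arbitrary finite fields. As far as we know, the exponent in~\eqref{eq:threequarters} has not been lowered even when one is free to choose the primitive root. Smaller values of $N$ are accessible if one asks for less. The standard estimates, which we recall in Lemma~\ref{lem:classical}, show that $N=p^{2/3+\varepsilon}$ suffices if we allow $o(p)$ exceptional $h$, or if we allow three powers of $g$ in place of two. See V\^{a}j\^{a}itu and Zaharescu~\cite{VZ} for a study of~\eqref{eq:odlyzko} in this range.

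The exponent $3/4$ arises as follows. Detecting the conditions $x,y\le N$ by characters expresses the number of solutions as a main term of size $N^2/p$ plus an average of about $(p/N)^2$ Jacobi sums, each of absolute value $p^{1/2}$. The triangle inequality therefore gives nothing once $N^2/p<p^{1/2}$.

We lower the exponent to $7/10$ for all $h$ and almost all $g$, with no averaging over $p$. As $g$ varies, the Gauss sums which appear after completion are $G(\chi^j)$, where $\chi$ varies and the integer $j$ stays small. Katz's results~\cite{Katz1,Katz2} imply that products of such Gauss sums have square root cancellation over $\chi$, at a cost which is linear in the exponents $j$. The independence of Gauss sums attached to powers of a character has been studied in general by Rojas-Le\'{o}n~\cite{RL}. Since the cost grows with $j$ we need weights with rapidly decaying Fourier coefficients, and so we smooth the interval before completing. This is a familiar device, used for example by Garaev~\cite{Gara} and Kerr~\cite{Kerr} to reduce the logarithmic losses of completion.

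Our result falls short of the conjecture in two respects: it does not reach the exponent $1/2$, and it does not improve~\eqref{eq:threequarters} for a prescribed $g$.

\section{Main results}
Let $\F_q$ be a finite field of characteristic $p$ and let $\cG$ be the set of generators of $\F_q^*$, so that
$$|\cG|=\varphi(q-1)\gg \frac{q}{\log\log 3q}.$$
For $g\in\cG$ and $k\ge 2$, let $N_k(g)$ be the smallest integer $N$ such that
\begin{align}
\label{eq:general}
a_1g^{x_1}+\dots+a_kg^{x_k}=a_0,\qquad 1\le x_1,\dots,x_k\le N,
\end{align}
has a solution for every choice of $a_0,\dots,a_k\in\F_q^*$. We put $N_k(g)=\infty$ if there is no such $N$. All implied constants are absolute.

\begin{theorem}
\label{thm:main1}
For any prime power $q$ and any real $1\le N\le q$ we have
\begin{align*}
|\{g\in\cG \ : \ N_2(g)>N\}|\ll \frac{q^{9/2}}{N^5}.
\end{align*}
\end{theorem}

The choice $a_1=1$, $a_2=-1$ gives the following for Odlyzko's problem.

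\begin{cor}
\label{cor:odlyzko}
Let $p$ be prime and $0<\varepsilon\le 3/10$. For all but $O(p^{1-5\varepsilon})$ primitive roots $g$ mod $p$, every residue class has the form $g^x-g^y$ with
$$1\le x,y\le p^{7/10+\varepsilon}.$$
\end{cor}

When $q=2^m$, a solution of $g^x+g^y=1$ has $x\neq y$ and gives a trinomial multiple of the minimal polynomial of $g$. Each primitive polynomial of degree $m$ has exactly $m$ roots in $\cG$, so we also get the following.

\begin{cor}
\label{cor:trinomial}
Fix $\varepsilon>0$. As $m\to\infty$, a proportion $1-o(1)$ of the primitive polynomials of degree $m$ over $\F_2$ divide a trinomial of degree at most $2^{(7/10+\varepsilon)m}$.
\end{cor}

Our second result lowers the exponent $2/3$ to $5/8$, for almost all $g$, in the two weaker problems mentioned above. Let $E(g,N)$ denote the number of $h\in \F_q$ which are not of the form $g^x-g^y$ with $1\le x,y\le N$.

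\begin{theorem}
\label{thm:main2}
For any prime power $q$ and any real $1\le N\le q$ we have
\begin{align*}
\sum_{g\in\cG}E(g,N)\ll \frac{q^{9/2}}{N^4}
\qquad\text{and}\qquad
|\{g\in\cG \ : \ N_3(g)>N\}|\ll \frac{q^{7/2}}{N^4}.
\end{align*}
\end{theorem}

\section{Preliminary estimates for Gauss sums}
Here we bound averages of products of Gauss sums, keeping track of the dependence on the exponents. Write $e(t)=e^{2\pi i t}$, let
$$\psi(x)=e\left(\mathrm{Tr}_{\F_q/\F_p}(x)/p\right),$$
and for a character $\chi$ of $\F_q^*$ let
$$G(\chi)=\sum_{x\in\F_q^*}\chi(x)\psi(x).$$
Then $G(\chi)=-1$ if $\chi$ is trivial and $|G(\chi)|=q^{1/2}$ otherwise. For every $\chi$ we have
\begin{align}
\label{eq:gaussidentities}
\overline{G(\chi)}=\chi(-1)G(\chi^{-1}), \qquad G(\chi^p)=G(\chi),
\end{align}
the second identity holding because $\psi(x^p)=\psi(x)$. A sum over $\chi$ always runs over all $q-1$ characters.

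We need some properties of Katz's hypergeometric complexes. Fix a prime $\ell\ne p$ and an isomorphism $\overline{\mathbb Q}_\ell\simeq \mathbb C$, and work on $\G_m$ over $\overline{\F}_q$. Let $\cL_\psi$ be the Artin--Schreier sheaf, let $\cL_\Lambda$ be the Kummer sheaf of a tame character $\Lambda$, and let $[k]$ be the map $x\mapsto x^k$. For finite multisets $A$ and $B$ of tame characters we write $\Hyp(A;B)$ for the complex $\Hyp(!,\psi;A;B)$ of~\cite[Section~8.2]{Katz2}. Unions of multisets are taken with multiplicity, and $K\sim K'$ means that $K$ is isomorphic to a multiplicative translate of $K'$. By construction
\begin{align}
\label{eq:convolution}
\Hyp(A;B)*_!\Hyp(A';B')\sim\Hyp(A\cup A';B\cup B')
\end{align}
and
\begin{align}
\label{eq:inversion}
[-1]_*\Hyp(A;B)\sim \Hyp(B^{-1};A^{-1}),
\end{align}
where $*_!$ is multiplicative convolution with compact supports. The three parts of the next lemma are~\cite[Proposition~5.6.2]{Katz1}, \cite[Theorem~8.4.2]{Katz2} and~\cite[Theorem~8.4.10]{Katz2}.

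\begin{lemma}
\label{lem:katz}
With notation as above, the following hold.
\begin{enumerate}
\item Let $k\ge 1$ be coprime to $p$ and let $A_k$ be the set of the $k$ tame characters of order dividing $k$. Then $[k]_*\cL_\psi[1]\sim\Hyp(A_k;\emptyset)$.
\item If $A$ and $B$ are disjoint and not both empty, then $\Hyp(A;B)=\cH[1]$ for a sheaf $\cH$ whose stalks have dimension at most $\max(|A|,|B|)$.
\item If $A$ and $B$ are as in (2) and $C$ is any finite multiset of tame characters, then $\Hyp(A\cup C;B\cup C)$ is perverse and its semisimplification is, up to multiplicative translation,
$$\Hyp(A;B)\oplus\bigoplus_{\Lambda\in C}\cL_\Lambda[1].$$
\end{enumerate}
\end{lemma}

For a nonzero integer $k$ we write $k=p^\nu k^*$ with $p\nmid k^*$. We say that a tuple of integers $(k_1,\dots,k_4)$ is \emph{paired} if its entries are nonzero and can be reordered so that
$$k_1^*=-k_2^*, \qquad k_3^*=-k_4^*.$$
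The following is a standard consequence of Lemma~\ref{lem:katz}, compare~\cite{RL}. We give the proof since the linear dependence on the $k_i$ determines our exponents.

\begin{lemma}
\label{lem:gauss}
If $(k_1,\dots,k_4)\in\Z^4$ is not paired, then for any $b\in\F_q^*$ we have
\begin{align*}
\left|\sum_{\chi}\overline\chi(b)\prod_{i=1}^4G(\chi^{k_i})\right|\le \left(1+\sum_{i=1}^4|k_i|\right)q^{5/2}.
\end{align*}
\end{lemma}
\begin{proof}
If some $k_i=0$ then the corresponding Gauss sum is $-1$, every term is at most $q^{3/2}$ in absolute value, and the bound follows. So suppose all $k_i\neq 0$. By~\eqref{eq:gaussidentities} we may replace $k_i$ by $k_i^*$, and hence assume that $p\nmid k_1k_2k_3k_4$. Define
$$\pi:\G_m^4\to\G_m,\qquad \pi(x_1,\dots,x_4)=x_1^{k_1}\cdots x_4^{k_4}.$$
Opening the Gauss sums and summing over $\chi$ gives
\begin{align}
\label{eq:fibre}
\sum_{\chi}\overline\chi(b)\prod_{i=1}^4G(\chi^{k_i})=(q-1)\sum_{\substack{x\in(\F_q^*)^4\\ \pi(x)=b}}\psi(x_1+\dots+x_4).
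\end{align}
Let $\cL=\cL_{\psi(x_1+\dots+x_4)}$ and $K=R\pi_!\cL[4]$. Then $K$ is the convolution of the four complexes $[k_i]_*\cL_\psi[1]$. By Lemma~\ref{lem:katz}(1), \eqref{eq:convolution} and~\eqref{eq:inversion}, we have $K\sim\Hyp(A;B)$ with
$$A=\bigcup_{k_i>0}A_{k_i},\qquad B=\bigcup_{k_i<0}A_{-k_i}.$$

The largest order of a character in $A$ is the largest positive $k_i$. Removing the corresponding $A_{k_i}$ and repeating, we see that $A$ determines the positive $k_i$ with their multiplicities. In the same way $B$ determines the negative $k_i$. Since our tuple is not paired, it follows that $A\neq B$. We may therefore write
$$A=A'\cup C, \qquad B=B'\cup C,$$
with $A'$ and $B'$ disjoint and not both empty. By parts (2) and (3) of Lemma~\ref{lem:katz}, the complex $K$ is a successive extension of sheaves placed in degree $-1$. Hence $K$ is itself a sheaf placed in degree $-1$, and its stalks have dimension at most
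$$\max(|A'|,|B'|)+|C|\le \sum_{i=1}^4|k_i|.$$

By proper base change, the group $H_c^m(\pi^{-1}(b)_{\overline{\F}_q},\cL)$ vanishes for $m\ne 3$ and has dimension at most $\sum_i|k_i|$ for $m=3$. By Deligne~\cite[Th\'eor\`eme~3.3.1]{Del}, the eigenvalues of Frobenius on $H^3_c$ have absolute value at most $q^{3/2}$. The trace formula now bounds the last sum in~\eqref{eq:fibre} by $q^{3/2}\sum_i|k_i|$, and the result follows.
\end{proof}

\section{Estimate for the fourth moment of an exponential sum}
Throughout this section $n=q-1$ and $L$ is an integer with $1\le L\le n/3$. Let $u:\Z\to\mathbb R$ be equal to $1/L$ on $\{0,\dots,L-1\}$ and to zero elsewhere, and let
$$w=u*u*u.$$
Then $w$ is supported on $[0,3L-3]$ and satisfies
\begin{align}
\label{eq:w}
0\le w(x)\le \frac{1}{L},\qquad \sum_{x}w(x)=1.
\end{align}
For $g\in\cG$ and $a\in\F_q$ we define
\begin{align*}
S_g(a)=\sum_{x}w(x)\psi(ag^x),\qquad M_r(g)=\sum_{a\in\F_q^*}|S_g(a)|^r.
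\end{align*}

Let $J$ be the set of integers in $(-n/2,n/2]$ and put
$$H=\frac{n}{2L}\ge\frac32,\qquad W(t)=\min\left(1,\frac{H^3}{|t|^3}\right),$$
with $W(0)=1$. Summing a geometric series shows that the Fourier coefficients
$$\widehat w(j)=\sum_x w(x)e(-jx/n)=\left(\frac1L\sum_{x=0}^{L-1}e(-jx/n)\right)^3$$
satisfy
\begin{align}
\label{eq:decay}
|\widehat w(j)|\le W(j),\qquad j\in J.
\end{align}
The function $W$ is nonincreasing on $[0,\infty)$, where its integral is $3H/2$. Hence for any integer $m\ge 1$
\begin{align}
\label{eq:Wmultiples}
\sum_{j\ne0}W(mj)\le \frac{3H}{m}.
\end{align}
We also have
\begin{align}
\label{eq:Wsums}
\sum_{j\in\Z}W(j)\le 4H,\qquad \sum_{j\in\Z}|j|W(j)\ll H^2.
\end{align}
The last estimate is the reason for convolving three intervals rather than two.

Let $\chi_g$ be the character with $\chi_g(g)=e(1/n)$. The characters $\chi_g^j$ with $j\in J$ are all the characters of $\F_q^*$, so Fourier inversion on $\F_q^*$ gives
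\begin{align}
\label{eq:expansion}
S_g(g^t)=\frac1n\sum_{j\in J}\widehat w(j)G(\chi_g^j)e(-jt/n).
\end{align}
We first record the classical bounds, which hold for each individual $g$.

\begin{lemma}
\label{lem:classical}
For any $g\in\cG$ we have
\begin{align*}
M_2(g)\le \frac{q}{L},\qquad M_3(g)\le \frac{2q^{3/2}}{L^2},\qquad M_4(g)\le \frac{4q^2}{L^3}.
\end{align*}
\end{lemma}
\begin{proof}
The elements $g^x$ with $0\le x\le 3L-3$ are distinct, so by orthogonality and~\eqref{eq:w}
$$M_2(g)\le q\sum_xw(x)^2\le \frac{q}{L}.$$
For $a\ne0$, we see from~\eqref{eq:decay}, \eqref{eq:Wsums} and~\eqref{eq:expansion} that
$$|S_g(a)|\le \frac{4Hq^{1/2}}{n}=\frac{2q^{1/2}}{L},$$
which gives the other two bounds.
\end{proof}

The next lemma improves the bound for $M_4(g)$ on average.

\begin{lemma}
\label{lem:fourth}
We have
\begin{align*}
\sum_{g\in\cG}M_4(g)\ll \frac{q^2}{L^2}+\frac{q^{7/2}}{L^4}.
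\end{align*}
\end{lemma}
\begin{proof}
For an arbitrary character $\chi$ define
$$M(\chi)=\sum_{t=1}^{n}\left|\frac1n\sum_{j\in J}\widehat w(j)G(\chi^j)e(-jt/n)\right|^4.$$
By~\eqref{eq:expansion} we have $M_4(g)=M(\chi_g)$. The map $g\mapsto\chi_g$ is injective and $M(\chi)\ge0$, so that
$$\sum_{g\in\cG}M_4(g)\le \sum_\chi M(\chi).$$
We expand the fourth power, sum over $t$ and apply~\eqref{eq:decay} to get
\begin{align}
\label{eq:expanded}
\sum_{g\in\cG}M_4(g)\le \frac{1}{n^3}\sum_{\substack{j_1,\dots,j_4\in J\\ j_1+j_2\equiv j_3+j_4 \bmod n}}|T(j_1,\dots,j_4)|\prod_{i=1}^4W(j_i),
\end{align}
where, by~\eqref{eq:gaussidentities},
\begin{align*}
T(j_1,\dots,j_4)&=\sum_\chi G(\chi^{j_1})G(\chi^{j_2})\overline{G(\chi^{j_3})G(\chi^{j_4})}\\
&=\sum_\chi\chi\left((-1)^{j_3+j_4}\right)G(\chi^{j_1})G(\chi^{j_2})G(\chi^{-j_3})G(\chi^{-j_4}).
\end{align*}
Write the sum on the right of~\eqref{eq:expanded} as $\Sigma_1+\Sigma_2$, where $\Sigma_1$ contains the terms for which $(j_1,j_2,-j_3,-j_4)$ is paired and $\Sigma_2$ contains the rest.

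We begin with $\Sigma_1$. If $k$ and $l$ are nonzero and $k^*=-l^*$, then one of them is $-p^\nu$ times the other for some $\nu\ge0$. Using $W\le1$ and~\eqref{eq:Wmultiples}, we get
$$\sum_{\substack{k,l\ne0\\ k^*=-l^*}}W(k)W(l)\le 2\sum_{\nu\ge0}\sum_{k\ne0}W(p^\nu k)\le 6H\sum_{\nu\ge0}p^{-\nu}\le 12H.$$
There are three ways to split four indices into two pairs, the function $W$ is even, and trivially $|T(j_1,\dots,j_4)|\le q^3$. Dropping the congruence condition, we obtain
\begin{align}
\label{eq:sigma1}
\Sigma_1\le 3(12H)^2q^3.
\end{align}

For $\Sigma_2$, Lemma~\ref{lem:gauss} gives
$$\Sigma_2\le q^{5/2}\sum_{s=1}^4\ \sum_{\substack{j_1,\dots,j_4\in J\\ j_1+j_2\equiv j_3+j_4 \bmod n}}(1+|j_s|)\prod_{i=1}^4W(j_i).$$
For each $s$ choose an index $s'\ne s$. The congruence determines $j_{s'}\in J$ from the other three variables, and $W(j_{s'})\le1$. Hence by~\eqref{eq:Wsums}
\begin{align}
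\label{eq:sigma2}
\Sigma_2\le 4q^{5/2}\left(\sum_{j\in\Z}(1+|j|)W(j)\right)\left(\sum_{j\in\Z}W(j)\right)^2\ll q^{5/2}H^4.
\end{align}
Substituting~\eqref{eq:sigma1} and~\eqref{eq:sigma2} into~\eqref{eq:expanded}, we arrive at
$$\sum_{g\in\cG}M_4(g)\ll H^2+\frac{H^4}{q^{1/2}},$$
and the lemma follows since $H\le q/L$.
\end{proof}

Finally we relate these moments to the equation~\eqref{eq:general}. The condition below does not involve the coefficients, which is why one exceptional set of $g$ serves for all of them.

\begin{lemma}
\label{lem:criterion}
Let $g\in\cG$ and $k\ge2$. If $M_{k+1}(g)<1$ then $N_k(g)\le 6L$.
\end{lemma}
\begin{proof}
Fix $a_0,\dots,a_k\in\F_q^*$ and let $R$ be the sum of $w(y_0)\cdots w(y_k)$ over the integer solutions of
$$a_1g^{y_1}+\dots+a_kg^{y_k}=a_0g^{y_0-3L}.$$
By orthogonality of additive characters
$$R=\frac1q\sum_{a\in\F_q}S_g(-aa_0g^{-3L})\prod_{i=1}^kS_g(aa_i).$$
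The term $a=0$ contributes $1/q$. Multiplication by a nonzero element permutes $\F_q^*$, so by H\"older's inequality the remaining terms contribute at most $M_{k+1}(g)/q$ in absolute value. Thus $R>0$, and there is a solution with $0\le y_0,\dots,y_k\le 3L-3$. The integers
$$x_i=y_i-y_0+3L,\qquad 1\le i\le k,$$
lie in $[1,6L]$ and satisfy $a_1g^{x_1}+\dots+a_kg^{x_k}=a_0$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main1}}
Since $N\le q$, we may assume that $q$ is larger than any given constant. We may also assume $N\ge q^{7/10}$, as otherwise the bound exceeds $|\cG|$. Let
\begin{align}
\label{eq:L0}
L_0=\lceil 2q^{3/4}\rceil,
\end{align}
which is at most $(q-1)/3$ for large $q$. With $L=L_0$, Lemma~\ref{lem:classical} gives $M_3(g)<1$ and $M_4(g)<1$. Hence by Lemma~\ref{lem:criterion}
\begin{align}
\label{eq:allg}
N_2(g)\le 6L_0 \quad\text{and}\quad N_3(g)\le 6L_0\qquad\text{for all } g\in\cG.
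\end{align}
It remains to treat $q^{7/10}\le N<6L_0$. In this range we take
$$L=\lfloor N/6\rfloor.$$
Then $N\ll L\ll q^{3/4}$, so the second term in Lemma~\ref{lem:fourth} dominates and
\begin{align}
\label{eq:M4final}
\sum_{g\in\cG}M_4(g)\ll\frac{q^{7/2}}{N^4}.
\end{align}

Suppose $N_2(g)>N$. Then $M_3(g)\ge1$ by Lemma~\ref{lem:criterion}, and the Cauchy--Schwarz inequality together with Lemma~\ref{lem:classical} gives
$$1\le M_3(g)^2\le M_2(g)M_4(g)\le \frac{q}{L}M_4(g).$$
Summing over such $g$ and using~\eqref{eq:M4final}, we conclude that
$$|\{g\in\cG \ : \ N_2(g)>N\}|\le\frac{q}{L}\sum_{g\in\cG}M_4(g)\ll\frac{q^{9/2}}{N^5},$$
as required.

\section{Proof of Theorem~\ref{thm:main2}}
As before we assume that $q$ is large. Both bounds are trivial when $N\le q^{5/8}$. When $N\ge 6L_0$, with $L_0$ as in~\eqref{eq:L0}, both left hand sides vanish by~\eqref{eq:allg}. In the remaining range we again take $L=\lfloor N/6\rfloor$, so that~\eqref{eq:M4final} holds.

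If $N_3(g)>N$ then $M_4(g)\ge1$ by Lemma~\ref{lem:criterion}, and the second bound follows from~\eqref{eq:M4final}.

For the first bound, define
$$r_g(h)=\sum_{\substack{x,y\in\Z\\ g^{x+1}-g^{y+1}=h}}w(x)w(y),\qquad h\in\F_q.$$
We have
$$\sum_{h\in\F_q}r_g(h)\psi(ah)=|S_g(ag)|^2,$$
and hence by Parseval's identity
$$\sum_{h\in\F_q}\left(r_g(h)-\frac1q\right)^2=\frac{M_4(g)}{q}.$$
Each $h$ counted by $E(g,N)$ has $r_g(h)=0$ and contributes $1/q^2$ to the left hand side. Therefore $E(g,N)\le qM_4(g)$, and summing over $g$ with~\eqref{eq:M4final} gives
$$\sum_{g\in\cG}E(g,N)\ll\frac{q^{9/2}}{N^4}.$$

\end{document}
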